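\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\mc{\mathcal}
\def\Col{\mathrm{Col}}
\def\rk{\operatorname{rk}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{An entropy proof of the sharp bounds for the cubic Parsell--Vinogradov system in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the sharp decoupling of Bourgain, Demeter and Guo for the cubic moment surface in $\R^9$, and hence of their bounds for the associated Parsell--Vinogradov system. No decoupling for any other curved manifold is used. The multilinear iteration of earlier proofs is replaced by the choice of one scale, read off from the entropy of a random point.
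\end{abstract}

{\let\thefootnote\relax\footnotetext{AMS subject classification: Primary 11L07; Secondary 42B20, 94A17}}

\section{Introduction and statement of the main result}

For $t\in\R^d$, let $\Phi_{d,k}(t)$ be the vector of all monomials $t^\alpha$ with $1\le|\alpha|\le k$. The {\em Parsell--Vinogradov system} is
$$
\Phi_{d,k}(x_1)+\dots+\Phi_{d,k}(x_s)=\Phi_{d,k}(y_1)+\dots+\Phi_{d,k}(y_s),
$$
and $J_{s,d,k}(N)$ counts its solutions with $x_j,y_j\in\{1,\dots,N\}^d$. Parsell, Prendiville and Wooley \cite{PPW} found lower bounds for this number and predicted that they are sharp up to a factor $N^\epsilon$. For $d=1$ this is the main conjecture in Vinogradov's mean value theorem, proved in \cite{BDG} and \cite{Woo}. The case $d=k=2$ was settled in \cite{BD2}. Our subject is the case $d=2$, $k=3$, where the lower bound is $N^{2s}+N^{4s-20}$.
\medskip

From now on $\Phi=\Phi_{2,3}:\R^2\to\R^9$. With $e(z)=e^{2\pi iz}$, put
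$$
E_Rg(x)=\int_Rg(t)e(x\cdot\Phi(t))\,dt,\qquad R\subset[0,1]^2 .
$$
A ball $B=B(x_0,r)$ carries the weight $w_B(x)=(1+|x-x_0|/r)^{-C}$, with a fixed large $C$. For $0<\delta<1$, let $V_{20}(\delta)$ be the best constant in
$$
\|E_{[0,1]^2}g\|_{L^{20}(w_B)}\le V_{20}(\delta)\Big(\sum_R\|E_Rg\|_{L^{20}(w_B)}^{20}\Big)^{1/20},
$$
where $g$ is integrable, $B$ has radius $\delta^{-3}$, and $R$ runs over a partition of $[0,1]^2$ into squares of side $\delta$.\footnote{More generally, and in particular if $1/\delta\notin\Z$, take any boundedly overlapping cover by such squares and assign each point, measurably, to one square containing it. Some convention of this kind is necessary. If two squares overlap in a very thin strip, then masses $1,-1,1$ placed just before, inside and just after the strip nearly cancel in each square, but not in the union.}

For $l=1,2$ define the osculating spaces
$$
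W^{(l)}(t)=\operatorname{span}\{\partial^\alpha\Phi(t):1\le|\alpha|\le l\},
$$
which have dimensions $n_1=2$ and $n_2=5$. For a subspace $V\subset\R^9$ with basis $(v_i)$, let $\mc M^{(l)}_V(t)$ be the $\dim V\times n_l$ matrix with entries $v_i\cdot\partial^\alpha\Phi(t)$, $1\le|\alpha|\le l$. We give a new proof of the following result.

\begin{thm}[Bourgain, Demeter and Guo \cite{BDGuo}]\label{main}
\leavevmode
\begin{itemize}
\item[(a)] If $l\in\{1,2\}$ and $0<\dim V<9$, then some minor of $\mc M_V^{(l)}(t)$ of order $\fl{n_l\dim V/9}+1$ is not identically zero on $[0,1]^2$.
\item[(b)] $V_{20}(\delta)\lesssim_\epsilon\delta^{-2(\frac12-\frac1{20})-\epsilon}$ for every $\epsilon>0$.
\item[(c)] $J_{s,2,3}(N)\lesssim_{s,\epsilon}N^{2s+\epsilon}+N^{4s-20+\epsilon}$ for every $s\ge1$ and $\epsilon>0$.
\end{itemize}
\end{thm}

Part (a) is the case $d=2$, $k=3$ of the linear algebra conjecture in \cite{BDGuo}. The two trivial subspaces are excluded because they have no minors of the stated order.

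The original proof of (b) starts from decoupling for the parabola \cite{BD1}. It derives an $l^{8/3}L^8$ decoupling for the quadratic surface in $\R^5$, and feeds this, together with Kakeya inequalities from \cite{BBFL}, into two nested iterations. Guo and Zhang \cite{GZh} extended the method to all $d$ and $k$. The simplest earlier proof we know is due to Guo and Zorin-Kranich \cite{GZK}. It inducts on the degree and on the dimension, quotes the Kakeya--Brascamp--Lieb inequality, and resolves the resulting system of estimates with a Perron--Frobenius eigenvector. For $d=1$ there is also the short bilinear proof in \cite{GLYZ}, which again inducts on the degree.
\medskip

We need neither induction, and there is no system of estimates to resolve. After the usual reduction, the task is to bound the integral of a multilinear expression $F$. We draw a random point $X$ with probability proportional to $F$, and let $\Delta(m)\in[0,9m]$ measure, in bits, how far $X$ is from being uniformly distributed inside cubes of side $2^m$. We show that the logarithm of the cost of decoupling $F$ into squares of side $2^{-a}$ exceeds the sharp value $18a$ by at most
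\begin{equation}\label{excess}
2\Delta(a)-\tfrac13\Delta(2a)-\tfrac49\Delta(3a)+O(\epsilon a).
\end{equation}
The first three terms cancel when $\Delta$ is linear. Since $\Delta(m)/m$ is bounded, we can choose $a$ so that this ratio hardly drops from $a$ to $2a$ or $3a$. For such $a$, \eqref{excess} is at most $O(\epsilon a)$, and rescaling completes the proof.

Estimate \eqref{excess} and this choice of scale are what is new here. The supporting steps adapt known ideas.
\begin{itemize}
\item Ball inflation comes from \cite{BDG}. We prove it in short steps, as in Guth's proof of multilinear Kakeya \cite{Gu1}. Alternating it with $L^2$ orthogonality goes back to \cite{BCT}.
\item The multilinear reduction is that of Bourgain and Guth \cite{BG}, with the large number of factors used in \cite{BDGuo}. The formulation with parallelepipeds follows \cite{GZK}.
\item Lemma \ref{BL} is a weak form of the Brascamp--Lieb finiteness theorem \cite{BCCT} (see also \cite{CDKSY,Ma}), in the entropy language of \cite{CC}. Its proof is a variant of the induction on critical subspaces in those papers.
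\item Following a superlevel set through many scales is a theme of Guth's account of decoupling \cite{Gu2}. Splitting entropy by scales is a standard tool in fractal geometry \cite{HS}.
\item Part (a), proved by a case analysis in \cite{BDGuo}, follows quickly from the submodularity argument behind Harder--Narasimhan filtrations; compare \cite[Section 1.3]{BS}.
\end{itemize}
Entropy also appears in a recent proof of decoupling for the paraboloid in $\R^3$ \cite{OR}, but there it is the entropy of the coefficients, and the argument is a variational one in $L^4$.

None of these works is used as a black box. We assume only Plancherel's theorem, H\"older's inequality, Riesz--Thorin interpolation and the basic properties of Shannon entropy.

\section{Notation}

Constants implied by $\lesssim$, $\sim$ and $O(\cdot)$ are absolute, apart from dependence on their subscripts and on the exponent in $w_B$. Logarithms are to base $2$, and $\fl x$ is taken coordinatewise. The letter $q$ stands for $2$ or $20$. The orthogonal projection onto a subspace $V$ is $\pi_V$, and $\pi^{(l)}_t=\pi_{W^{(l)}(t)}$. Note that $\pi_t^{(l)}$ depends smoothly on $t$.

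Let $\Col_a$ be the partition of $[0,1)^2$ into half-open squares of side $2^{-a}$, and let $\Col_a(\sigma)$ consist of those contained in $\sigma$. The lower left corner of a square $\theta$ is $t_\theta$.
\medskip

On $\R^9$ we use the weights $w_m(x)=2^{-9m}(1+2^{-m}|x|)^{-10}$. They satisfy $\int w_m\sim1$ and
\begin{equation}\label{weights}
w_m(x+y)\le(1+2^{-m}|y|)^{10}w_m(x),\qquad w_m*w_{m'}\lesssim w_{m'}\quad(m\le m').
\end{equation}
In particular, if $G\ge0$, then $G*w_m$ varies by a bounded factor on each ball of radius $O(2^m)$.

Fix a Schwartz function $\psi$ with $|\psi|\ge1$ on $[-1,1]^9$ and with $\widehat\psi$ supported in $B(0,c)$, where $c$ is the constant in (U3) below. Put $\psi_m(x)=\psi(2^{-m}x)$. If $w$ is a translate of $w_m$, or if $w=w_B$ with $B$ of radius $\sim2^m$, then
\begin{equation}\label{localize}
\int\|\psi_m(\cdot-y)f\|_q^q\,w(y)\,dy\sim2^{9m}\|f\|^q_{L^q(w)}.
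\end{equation}

We write $H(Z)$ for the Shannon entropy of a discrete random variable. Besides the chain rule, we use three facts. First, $H(Z|Z')\le\log k$ if $Z'$ determines $Z$ up to $k$ choices. Second,
\begin{equation}\label{shannon}
H(Z,Z',Z'')+H(Z'')\le H(Z,Z'')+H(Z',Z'').
\end{equation}
Third, Jensen's inequality gives for $g\ge0$
\begin{equation}\label{gibbs}
\E\log g(Z)+H(Z)\le\log\sum_zg(z),
\end{equation}
with equality when the law of $Z$ is proportional to $g$.

A function $\rho$ of subspaces is {\em submodular} if $\rho(U+V)+\rho(U\cap V)\le\rho(U)+\rho(V)$. Subtracting a multiple of the dimension, or a constant, preserves this property.

\section{Parabolic rescaling and first reductions}

For $\theta\in\Col_a$ define
$$
T_\theta(\xi)=\Phi(t_\theta)+\sum_{1\le|\alpha|\le3}\xi_\alpha2^{-a|\alpha|}\frac{\partial^\alpha\Phi(t_\theta)}{\alpha!},\qquad\mc U_\theta=T_\theta([-30,30]^9).
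$$
By Taylor's formula, $T_\theta$ is the unique affine map with $T_\theta\Phi(t)=\Phi(t_\theta+2^{-a}t)$. Hence
\begin{equation}\label{compose}
T_\theta(\mc U_{\theta'})=\mc U_{t_\theta+2^{-a}\theta'}
\end{equation}
for each dyadic square $\theta'$. With $W^{(0)}(t)=\{0\}$, we have the following.
\begin{itemize}
\item[(U1)] If $\theta\subset\sigma$, then $\mc U_\theta\subset\mc U_\sigma\subset[-30,30]^9$.
\item[(U2)] $\mc U_\theta$ lies within $O(2^{-(l+1)a})$ of $\Phi(t_\theta)+W^{(l)}(t_\theta)$, for $l=0,1,2$.
\item[(U3)] $\mc U_\theta$ contains the $c2^{-3a}$-neighborhood of $\Phi(t_\theta+2^{-a}[-3,3]^2)$, for an absolute $c>0$.
\end{itemize}
Indeed, the $\beta$-coordinate of a point of $\mc U_\theta$ has modulus at most $30(t_\theta+2^{-a}(1,1))^\beta\le30$, and together with \eqref{compose} this gives (U1). Property (U2) is clear from the definition. Property (U3) holds because $\Phi([-3,3]^2)\subset[-27,27]^9$ and the matrix with columns $\partial^\alpha\Phi(t_\theta)/\alpha!$ is unipotent with bounded entries.

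An {\em admissible family of level $L$} consists of Schwartz functions $f_\theta$, $\theta\in\Col_L$, with $\widehat{f_\theta}$ supported in $\mc U_\theta$. For a larger dyadic square $\sigma$ put $f_\sigma=\sum_{\theta\in\Col_L(\sigma)}f_\theta$, and let $f=f_{[0,1)^2}$. By (U1), $\widehat{f_\sigma}$ is supported in $\mc U_\sigma$. Write
$$
S_a=\sum_{\theta\in\Col_a}\|f_\theta\|_{20}^{20},\qquad0\le a\le L,
$$
and let $D(L)$ be the best constant such that $\|f\|_{20}^{20}\le D(L)S_L$ for all such families. It is finite by H\"older's inequality.

\begin{lem}\label{rescale}
For $0\le a\le L$ we have $S_a\le D(L-a)S_L$.
\end{lem}
\begin{proof}
For $\sigma\in\Col_a$, the functions with Fourier transforms $\widehat{f_\theta}\circ T_\sigma$, $\theta\in\Col_L(\sigma)$, form an admissible family of level $L-a$, by \eqref{compose}. Apply the definition of $D(L-a)$, change variables, and sum over $\sigma$.
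\end{proof}

The next lemma is the trivial decoupling. For $q=2$ it is local orthogonality.

\begin{lem}\label{flat}
For $m\le L$ and $\mc S\subset\Col_m$ we have the pointwise bound
$$
\Big|\sum_{\theta\in\mc S}f_\theta\Big|^q*w_m\lesssim|\mc S|^{q-2}\sum_{\theta\in\mc S}|f_\theta|^q*w_m .
$$
\end{lem}
\begin{proof}
By (U2), $\psi_m(\cdot-y)f_\theta$ has Fourier support in a ball of radius $O(2^{-m})$ about $\Phi(t_\theta)$. These centers are $2^{-m}$-separated. Let $\widehat{\eta_\theta}$ be a standard bump function equal to $1$ on this ball. The operator $(g_\theta)\mapsto\sum_{\theta\in\mc S}g_\theta*\eta_\theta$ has norm $O(1)$ from $l^2L^2$ to $L^2$, and norm $O(|\mc S|)$ from $l^\infty L^\infty$ to $L^\infty$. So it has norm $O(|\mc S|^{1-2/q})$ from $l^qL^q$ to $L^q$. Apply this to $g_\theta=\psi_m(\cdot-y)f_\theta$ and use \eqref{localize}.
\end{proof}

We will prove the decoupling in the following form.

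\begin{thm}\label{dec}
$D(L)\lesssim_\epsilon2^{(18+\epsilon)L}$ for every $\epsilon>0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}(b) and (c), assuming Theorem \ref{dec}]
Choose $L$ with $2^{-L}\le\delta<2^{1-L}$. Attach each piece $R$ to a square $\theta\in\Col_L$ whose closure meets $R$. Then $R\subset t_\theta+2^{-L}[-3,3]^2$, and each $\theta$ receives $O(1)$ pieces. By (U3), for each $y$ the functions
$$
f_\theta=\psi_{3L}(\cdot-y)\sum_{R\text{ attached to }\theta}E_Rg
$$
are admissible. Now \eqref{localize} gives $V_{20}(\delta)^{20}\lesssim D(L)$, which proves (b).

Next take $f_\theta(x)=\psi_{3L}(x)e(x\cdot\Phi(t'_\theta))$, where $t'_\theta$ is the upper right corner of $\theta$. The mean of $|\sum_\theta e(x\cdot\Phi(t_\theta'))|^{20}$ over $[0,2^{3L}]^9$ equals $J_{10,2,3}(2^L)$. Hence $J_{10,2,3}(2^L)\lesssim2^{2L}D(L)$, and by monotonicity $J_{10,2,3}(N)\lesssim_\epsilon N^{20+\epsilon}$ for all $N$. Since $J_{s,2,3}(N)$ is the $2s$-th moment of an exponential sum with $N^2$ terms, it is at most $J_{10,2,3}(N)^{s/10}$ for $s\le10$, and at most $N^{4(s-10)}J_{10,2,3}(N)$ for $s\ge10$. This proves (c).
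\end{proof}

\section{Decoupling for the cubic surface}

In this section we prove Theorem \ref{dec}. We use Theorem \ref{main}(a), which is proved independently in the Appendix. Fix $\epsilon>0$ with $1/\epsilon$ an integer, and an integer $\kappa\ge17$ to be chosen at the end. Put
$$
K=2^\kappa,\qquad M=10^5K\le K^2 .
$$

\subsection{Transversality and a Brascamp--Lieb inequality for entropy}

Let $\mc T$ be the compact set of tuples $(t_1,\dots,t_M)$ such that $t_j\in\overline{\tau_j}$ for some distinct $\tau_1,\dots,\tau_M\in\Col_\kappa$.

\begin{lem}\label{trans}
For $(t_j)\in\mc T$, $l\in\{1,2\}$ and every subspace $V\subset\R^9$,
$$
\frac1M\sum_{j=1}^M\dim\pi^{(l)}_{t_j}(V)\ge\frac{n_l}9\dim V .
$$
\end{lem}
\begin{proof}
We first show, by induction on $k$, that a nonzero polynomial $P$ of degree at most $k$ has zeros in at most $18k^2K$ of the closed squares $\overline\tau$, $\tau\in\Col_\kappa$. This is clear for constants. Otherwise pick a nonzero partial derivative $\partial_iP$, and set aside the at most $18(k-1)^2K$ squares in which it has a zero. If $P$ has a zero in any other square, then by monotonicity in the $i$-th variable it takes a value $\ge0$ and a value $\le0$ on the boundary. So it has a zero on the boundary. At most $k$ of the $2(K+1)$ grid lines lie in the zero set, and each of these meets at most $2K$ squares. Each remaining grid line contains at most $k$ zeros, each lying in at most four squares. This adds at most $2kK+8k(K+1)\le18kK$ squares, and the induction closes.

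The lemma is trivial unless $0<\dim V<9$. In that case put $p=n_l\dim V\le40$. The dimension of $\pi_t^{(l)}(V)$ is the rank of $\mc M^{(l)}_V(t)$. By Theorem \ref{main}(a), it is at least $(p+1)/9$ off the zero set of a nonzero polynomial of degree at most $10$. This zero set contains $t_j$ for at most $1800K\le M/41$ indices $j$. Finally, $\frac{40}{41}(p+1)\ge p$.
\end{proof}

\begin{lem}\label{BL}
Let $0<\gamma\le1$, and let $W_1,\dots,W_M\subset\R^9$ be subspaces with $\frac1M\sum_j\dim\pi_{W_j}(V)\ge\gamma\dim V$ for every subspace $V$. Then for all sufficiently large integers $h$, every random point $Y$ of $[0,2^h]^9$ satisfies
$$
\frac1M\sum_{j=1}^MH(\fl{\pi_{W_j}Y})\ge\gamma H(\fl Y)-\epsilon h .
$$
\end{lem}
\begin{proof}
Suppose there are counterexamples $Y_h$ for a sequence $h\to\infty$. Let $\mc L$ be the countable family of subspaces generated from $\{0\}$, $\R^9$ and the $W_j$ by sums and intersections. Put $Z_V=\fl{\pi_VY_h}$, so that $0\le H(Z_V)\le9h+O(1)$. Along a subsequence, $\rho(V)=\lim H(Z_V)/h$ exists for all $V\in\mc L$. Each of $Z_U$ and $Z_V$ determines $Z_{U\cap V}$ up to $O(1)$ choices, and together they determine $Z_{U+V}$ up to $O_{U,V}(1)$ choices. Thus \eqref{shannon}, applied to $Z_U,Z_V,Z_{U\cap V}$, shows that $\rho$ is submodular. Also $\frac1M\sum_j\rho(W_j)\le\gamma\rho(\R^9)-\epsilon$.

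This contradicts the case $U=\{0\}$ of the following claim: {\em if $U\in\mc L$ and $\rho$ is any nonnegative submodular function on $\{V\in\mc L:V\supset U\}$, then}
\begin{equation}\label{claim}
\frac1M\sum_j\rho(W_j+U)\ge\gamma\rho(\R^9).
\end{equation}
We use downward induction on $\dim U$, the case $U=\R^9$ being trivial. Write
$$
\rho(V)=\mu\dim(V/U)+\rho'(V),\qquad\mu=\inf_{V\supsetneq U}\frac{\rho(V)}{\dim(V/U)}\ge0 .
$$
The function $\dim(V/U)$ satisfies \eqref{claim} by hypothesis, since $\dim((W_j+U)/U)=\dim\pi_{W_j}(U^\perp)$. The function $\rho'$ is nonnegative and submodular, and for each $\eta>0$ there is $U'\supsetneq U$ in $\mc L$ with $\rho'(U')\le\eta$. Therefore $\rho'(W_j+U)\ge\rho'(W_j+U')-\eta$. Applying the induction hypothesis to $U'$ and letting $\eta\to0$, we see that $\rho'$ satisfies \eqref{claim}. Hence so does $\rho$.
\end{proof}

For $b\ge\kappa$, call a tuple $(\sigma_1,\dots,\sigma_M)$ of squares in $\Col_b$ {\em transverse} if they lie in distinct squares of $\Col_\kappa$.

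\begin{cor}\label{uniform}
There is an integer $b=b(\epsilon,\kappa)\ge\kappa$ with the following property. For each transverse tuple in $\Col_b$ there are a divisor $h\ge1/\epsilon$ of $b$ and points $t_j\in[0,1]^2$ such that $\sigma_j\subset B(t_j,2^{-h})$ and
\begin{equation}\label{proj}
\frac1M\sum_{j=1}^MH(\fl{\pi^{(l)}_{t_j}Y})\ge\frac{n_l}9H(\fl Y)-\epsilon h
\end{equation}
for $l=1,2$ and every random point $Y$ of $[0,2^h]^9$.
\end{cor}
\begin{proof}
By the two lemmas, each $(t_j)\in\mc T$ satisfies \eqref{proj} for some $h\ge1/\epsilon$. Finitely many of the corresponding open sets $\prod_jB(t_j,2^{-h-1})$ cover $\mc T$. Let $b\ge\kappa$ be a common multiple of these finitely many $h$, with $b\ge h+2$ for each of them. For a transverse tuple, $(t_{\sigma_j})$ lies in one of the open sets, and each $\sigma_j$ has diameter less than $2^{-h-1}$.
\end{proof}

We fix this $b$. Note that $\epsilon b\ge1$.

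\subsection{A ball-inflation lemma}

Let $X$ be a random point of $\Z^9$. The variable $X_m=\fl{2^{-m}X}$ records the dyadic cube of side $2^m$ containing $X$. Define
$$
\Delta(m)=9m-H(X|X_m).
$$
Then $0\le\Delta(m)\le9m$, and by the chain rule
\begin{equation}\label{increment}
\Delta(m')-\Delta(m)=9(m'-m)-H(X_m|X_{m'})\qquad(m\le m').
\end{equation}
Fix an admissible family of level $L\ge b$ and a transverse tuple in $\Col_b$ for which no $f_{\sigma_j}$ is identically zero. For $b\le a\le L$ and $m\ge0$ put
$$
A_q(a,m)=\frac1M\sum_{j=1}^M\E\log\Big(\sum_{\theta\in\Col_a(\sigma_j)}|f_\theta|^q*w_m(X)\Big).
$$
Thus $2^{-a}$ is the frequency scale and $2^m$ is the spatial scale. Each function inside the logarithm is comparable to $(1+|x|)^{-10}$, with constants depending on the data. We assume that the law of $X$ is bounded by a multiple of $(1+|x|)^{-100}$, so that $A_q(a,m)$ and $H(X)$ are finite.

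\begin{lem}\label{inflate}
Let $l\in\{1,2\}$ and $b\le a\le L$, and let $m,m'$ be multiples of $b$ with $0\le m\le m'\le(l+1)a$. Then
$$
A_q(a,m)\le A_q(a,m')+\frac{n_l}9\big(\Delta(m')-\Delta(m)\big)+O(\epsilon(m'-m)).
$$
\end{lem}
\begin{proof}
Take $h$ and $t_j$ from Corollary \ref{uniform}. Since $h$ divides $b$ and $\epsilon h\ge1$, it suffices to treat integers $m\ge0$ and $m'=m+h\le(l+1)a$, with error $\epsilon h+O(1)$, and then to sum.

Let $Q=x_Q+[0,r)^9$ be a dyadic cube of side $r=2^{m'}$. Fix $j$, and write $\pi=\pi_{t_j}^{(l)}$ and $G=\sum_{\theta\in\Col_a(\sigma_j)}|f_\theta|^q$. Partition $Q$ into the plates
$$
P_z=\{x\in Q:\fl{2^{-m}\pi(x-x_Q)}=z\},\qquad z\in\Z^9,
$$
discarding the empty ones. We claim that
\begin{equation}\label{plates}
\sum_z\sup_{P_z}G*w_m\lesssim2^{n_lh}\inf_QG*w_{m'} .
\end{equation}

It is enough to prove this with a single term $|f_\theta|^q$ in place of $G$. Let $W=W^{(l)}(t_\theta)$, and let $\nu$ be the measure on $W^\perp$ with density $r^{n_l-9}(1+|y|/r)^{-20}$. By (U2) and $r\le2^{(l+1)a}$, the Fourier support of $e(-x\cdot\Phi(t_\theta))f_\theta(x)$ lies within $O(1/r)$ of $W$. This function is therefore reproduced by convolution along $W^\perp$ with a Schwartz kernel at scale $r$, and H\"older's inequality gives $|f_\theta|^q\lesssim|f_\theta|^q*\nu$.

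Put $u=|f_\theta|^q*\nu*w_m$. Then $u(x+y)\sim u(x)$ if $|y|\lesssim2^m$, and also if $y\in W^\perp$ and $|y|\le r$. Every $y$ in
$$
P=\{y:|y|\le r,\ |\pi y|\le2^m\}
$$
is a sum of two such vectors, because $\|\pi_W-\pi\|\lesssim|t_\theta-t_j|\le2^{-h}$. So $u(x)$ is comparable to the mean of $u$ over $x+P$.

Now take any $x_z\in P_z$ and $x\in Q$. The sets $x_z+P$ have volume $\sim2^{-n_lh}r^9$, have bounded overlap, and lie in $B(x,4r)$. Hence
$$
\sum_z|f_\theta|^q*w_m(x_z)\lesssim\sum_zu(x_z)\lesssim\frac{2^{n_lh}}{r^9}\int_{B(x,4r)}u\lesssim2^{n_lh}\,u*w_{m'}(x).
$$
By \eqref{weights} we have $\nu*w_m*w_{m'}\lesssim w_{m'}$, and \eqref{plates} follows.
\medskip

Write $\E_Q$ and $H_Q$ for expectation and entropy conditioned on $X\in Q$, when this event has positive probability, and let $Y=2^{-m}(X-x_Q)$. Apply \eqref{gibbs} with $Z=\fl{\pi Y}$ and $g(z)=\sup_{P_z}G*w_m$. By \eqref{plates},
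$$
\E_Q\log G*w_m(X)\le\E_Q\log G*w_{m'}(X)+n_lh-H_Q(\fl{\pi Y})+O(1).
$$
By \eqref{proj}, the average over $j$ of $n_lh-H_Q(\fl{\pi Y})$ is at most $\frac{n_l}9(9h-H_Q(\fl Y))+\epsilon h$. The average over $Q$ of $H_Q(\fl Y)$ is $H(X_m|X_{m'})$, so \eqref{increment} completes the proof.
\end{proof}

\subsection{From linear to multilinear decoupling}

For a transverse tuple $\sigma=(\sigma_1,\dots,\sigma_M)$ in $\Col_b$, let
$$
F_\sigma=\prod_{j=1}^M\big(|f_{\sigma_j}|^2*w_b\big)^{10/M}.
$$

\begin{lem}\label{BG}
There are an absolute constant $C_0$ and a constant $C_1=C_1(\kappa,b)$ such that every admissible family of level $L\ge b$ satisfies
$$
\|f\|_{20}^{20}\le C_02^{18\kappa}S_\kappa+C_1\max_{\sigma\text{ transverse}}\int F_\sigma .
$$
\end{lem}
\begin{proof}
Let $Q\subset\R^9$ be a dyadic cube of side $K$. For $\tau\in\Col_\kappa$ put $c_\tau=\sup_Q|f_\tau|$, and let $\mc S$ consist of $M$ squares with the largest $c_\tau$. On $Q$ we have
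\begin{equation}\label{split}
|f|\le\Big|\sum_{\tau\in\mc S}f_\tau\Big|+K^2\prod_{\tau\in\mc S}c_\tau^{1/M}.
\end{equation}
Since $1_Q\lesssim1_Q*w_\kappa$, Lemma \ref{flat} gives
$$
\int_Q\Big|\sum_{\tau\in\mc S}f_\tau\Big|^{20}\lesssim M^{18}\sum_{\tau\in\Col_\kappa}\int_Q|f_\tau|^{20}*w_\kappa .
$$
The sum of this over $Q$ is $O(2^{18\kappa}S_\kappa)$.

Each $\tau\in\mc S$ contains some $\sigma_\tau\in\Col_b$ with $c_\tau\le4^b\sup_Q|f_{\sigma_\tau}|$, and these squares form a transverse tuple. As $f_{\sigma_\tau}$ has Fourier support in $[-30,30]^9$, we have
$$
|f_{\sigma_\tau}|^2\lesssim|f_{\sigma_\tau}|^2*w_0\le2^{9b}|f_{\sigma_\tau}|^2*w_b ,
$$
and so $c_\tau^2\lesssim_b\inf_Q|f_{\sigma_\tau}|^2*w_b$. Thus the $20$th power of the last term in \eqref{split} is $\lesssim_{\kappa,b}\sum_\sigma F_\sigma$ on $Q$, the sum being over all $O_{\kappa,b}(1)$ transverse tuples. Integrate and sum over $Q$.
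\end{proof}

\subsection{The proof of Theorem \ref{dec}}

The following proposition is the heart of the argument.

\begin{prop}\label{key}
Let $a_0$ be a positive multiple of $b$, and let $L\ge L_0:=3^{9/\epsilon}a_0$. For each admissible family of level $L$ and each transverse tuple $\sigma$ there is an integer $a\in[a_0,L_0]$ with
$$
\int F_\sigma\le2^{(18+O(\epsilon))a}S_a .
$$
\end{prop}
\begin{proof}
We may assume that no $f_{\sigma_j}$ is identically zero. Let $X$ be the random point of $\Z^9$ whose law is proportional to $F_\sigma$; it has the decay required above. Since $F_\sigma$ varies by a bounded factor on unit cubes, the case of equality in \eqref{gibbs} gives
\begin{equation}\label{s0}
\log\int F_\sigma\le10A_2(b,b)+H(X)+O(1).
\end{equation}
For the moment, let $a\in[a_0,L_0]$ be any multiple of $b$.
\medskip

\noindent{\em Spatial scales up to $2^a$.} For $m=b,2b,\dots,a-b$ we have $m+b\le2m$. Lemma \ref{inflate} with $l=1$ takes us from $A_2(m,m)$ to $A_2(m,m+b)$, and Lemma \ref{flat} with $q=2$ gives $A_2(m,m+b)\le A_2(m+b,m+b)+O(1)$. Summing over $m$, and using $\Delta(b)\ge0$ and $\epsilon b\ge1$, we get
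\begin{equation}\label{s1}
10A_2(b,b)\le10A_2(a,a)+\tfrac{20}9\Delta(a)+O(\epsilon a).
\end{equation}
There are $2^{2a}$ squares in $\Col_a$, so H\"older's inequality, in the sum and in the convolution, gives
\begin{equation}\label{s2}
10A_2(a,a)\le A_{20}(a,a)+18a+O(1).
\end{equation}

\noindent{\em Spatial scales from $2^a$ to $2^{3a}$.} Lemma \ref{inflate}, first with $l=1$ and then with $l=2$, yields
\begin{equation}\label{s3}
\begin{split}
A_{20}(a,a)\le A_{20}(a,3a)&+\tfrac29\big(\Delta(2a)-\Delta(a)\big)\\
&+\tfrac59\big(\Delta(3a)-\Delta(2a)\big)+O(\epsilon a).
\end{split}
\end{equation}

\noindent{\em Spatial scales beyond $2^{3a}$.} Let $g(z)$ be the supremum of $\sum_{\theta\in\Col_a}|f_\theta|^{20}*w_{3a}$ on the cube $2^{3a}(z+[0,1)^9)$. Then $\sum_{z\in\Z^9}g(z)\lesssim2^{-27a}S_a$. Apply \eqref{gibbs} with $Z=X_{3a}$, and note that $H(X_{3a})+27a=H(X)+\Delta(3a)$. This gives
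\begin{equation}\label{s4}
A_{20}(a,3a)+H(X)\le\log S_a-\Delta(3a)+O(1).
\end{equation}
Adding \eqref{s0}--\eqref{s4}, we arrive at
\begin{equation}\label{total}
\log\int F_\sigma\le\log S_a+18a+2\Delta(a)-\tfrac13\Delta(2a)-\tfrac49\Delta(3a)+O(\epsilon a).
\end{equation}

\noindent{\em The choice of $a$.} Put $\lambda(m)=\Delta(m)/m\in[0,9]$, and recall that $X$ does not depend on $a$. Start with $a=a_0$. As long as $\lambda(2a)$ or $\lambda(3a)$ is smaller than $\lambda(a)-\epsilon$, replace $a$ by $2a$ or $3a$ accordingly. This stops after at most $9/\epsilon$ replacements, so the final $a$ is a multiple of $b$ in $[a_0,L_0]$. For this $a$,
$$
2\Delta(a)-\tfrac13\Delta(2a)-\tfrac49\Delta(3a)=a\Big(2\lambda(a)-\tfrac23\lambda(2a)-\tfrac43\lambda(3a)\Big)\le2\epsilon a,
$$
and \eqref{total} gives the proposition.
\end{proof}

\noindent{\bf The final step.} Choose $\kappa\ge17$ with $2C_0\le2^{\epsilon\kappa}$. This determines $b$ and $C_1$. Then choose a positive multiple $a_0$ of $b$ with $2C_1\le2^{\epsilon a_0}$, so that $L_0$ depends only on $\epsilon$.

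Let $L\ge L_0$. By Lemma \ref{BG} and Proposition \ref{key}, every admissible family of level $L$ satisfies $\|f\|_{20}^{20}\le2^{(18+C_2\epsilon)a}S_a$, either for $a=\kappa$ or for some $a\in[a_0,L_0]$. Here $C_2$ is absolute. Lemma \ref{rescale} now gives
$$
D(L)\le\max_{1\le a\le L_0}2^{(18+C_2\epsilon)a}D(L-a).
$$
Hence the sequence $2^{-(18+C_2\epsilon)L}D(L)$ never exceeds its maximum over $0\le L<L_0$. Since $\epsilon$ can be arbitrarily small, Theorem \ref{dec} follows. \qed

\section{Appendix: The linear algebra}

Here we prove Theorem \ref{main}(a). Identify $v\in\R^9$ with the polynomial $v\cdot\Phi$, so that $\R^9$ becomes the space of polynomials of degree at most $3$ in $t=(t_1,t_2)$, modulo constants. Fix $l\in\{1,2\}$. The rank of $\mc M_V^{(l)}(t)$ is $\dim\mc J_t(V)$, where
$$
\mc J_tP=(\partial^\alpha P(t))_{1\le|\alpha|\le l}.
$$
Let $\rk V$ be the maximum of this rank over $t\in\R^2$. It is the largest order of a minor that is a nonzero polynomial, and it is attained for almost every $t$. When $0<\dim V<9$, the number $n_l\dim V/9$ is not an integer. So it suffices to show that
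$$
\varphi(V):=9\rk V-n_l\dim V\ge0\quad\text{for every subspace }V .
$$

We have $\mc J_t(U+V)=\mc J_tU+\mc J_tV$ and $\mc J_t(U\cap V)\subset\mc J_tU\cap\mc J_tV$. Taking $t$ at which all four ranks are maximal, we see that $\varphi$ is submodular. It takes finitely many values, so we may pick a minimizer $V_0$ of largest dimension. If $V$ is any minimizer, then
$$
\varphi(V_0+V)\le\varphi(V_0)+\varphi(V)-\varphi(V_0\cap V)\le\varphi(V_0),
$$
which forces $V\subset V_0$. By the chain rule, $\varphi$ is unchanged when the polynomials are composed with an invertible affine map of $\R^2$. Hence $V_0$ is invariant under all such maps.

The dilation $(t_1,t_2)\mapsto(2t_1,3t_2)$ has distinct eigenvalues on the nine monomials, so $V_0$ is spanned by monomials. Differentiating shears and translations shows that $V_0$ is invariant under $t_1\partial_2$, $t_2\partial_1$, $\partial_1$ and $\partial_2$. Therefore $V_0$ consists of all polynomials of degree at most $i$, for some $i\in\{0,1,2,3\}$. Taking $t=0$ shows that $\rk V_0=\min(n_l,\dim V_0)$. Since both $n_l$ and $\dim V_0$ are at most $9$, we get $\varphi(V_0)\ge0$. \qed

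\begin{thebibliography}{99}

\bibitem{BBFL} J. Bennett, N. Bez, T. Flock and S. Lee, {\em Stability of the Brascamp--Lieb constant and applications}, Amer. J. Math. 140 (2018), 543--569.

\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ and T. Tao, {\em The Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. 17 (2008), 1343--1415.

\bibitem{BCT} J. Bennett, A. Carbery and T. Tao, {\em On the multilinear restriction and Kakeya conjectures}, Acta Math. 196 (2006), 261--302.

\bibitem{BD1} J. Bourgain and C. Demeter, {\em The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015), 351--389.

\bibitem{BD2} J. Bourgain and C. Demeter, {\em Mean value estimates for Weyl sums in two dimensions}, J. Lond. Math. Soc. 94 (2016), 814--838.

\bibitem{BDGuo} J. Bourgain, C. Demeter and S. Guo, {\em Sharp bounds for the cubic Parsell--Vinogradov system in two dimensions}, Adv. Math. 320 (2017), 827--875; arXiv:1608.06346.

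\bibitem{BDG} J. Bourgain, C. Demeter and L. Guth, {\em Proof of the main conjecture in Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. 184 (2016), 633--682.

\bibitem{BG} J. Bourgain and L. Guth, {\em Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011), 1239--1295.

\bibitem{BS} E. Breuillard and N. de Saxc\'e, {\em A subspace theorem for manifolds}, arXiv:2101.04055.

\bibitem{CC} E. Carlen and D. Cordero-Erausquin, {\em Subadditivity of the entropy and its relation to Brascamp--Lieb type inequalities}, Geom. Funct. Anal. 19 (2009), 373--405.

\bibitem{CDKSY} M. Christ, J. Demmel, N. Knight, T. Scanlon and K. Yelick, {\em On H\"older--Brascamp--Lieb inequalities for torsion-free discrete Abelian groups}, arXiv:1510.04190.

\bibitem{GLYZ} S. Guo, Z. K. Li, P.-L. Yung and P. Zorin-Kranich, {\em A short proof of $\ell^2$ decoupling for the moment curve}, Amer. J. Math. 143 (2021), 1983--1998.

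\bibitem{GZh} S. Guo and R. Zhang, {\em On integer solutions of Parsell--Vinogradov systems}, Invent. Math. 218 (2019), 1--81.

\bibitem{GZK} S. Guo and P. Zorin-Kranich, {\em Decoupling for moment manifolds associated to Arkhipov--Chubarikov--Karatsuba systems}, Adv. Math. 360 (2020), 106889.

\bibitem{Gu1} L. Guth, {\em A short proof of the multilinear Kakeya inequality}, Math. Proc. Cambridge Philos. Soc. 158 (2015), 147--153.

\bibitem{Gu2} L. Guth, {\em Decoupling estimates in Fourier analysis}, Proceedings of the International Congress of Mathematicians 2022.

\bibitem{HS} M. Hochman and P. Shmerkin, {\em Local entropy averages and projections of fractal measures}, Ann. of Math. 175 (2012), 1001--1059.

\bibitem{Ma} D. Maldague, {\em Regularized Brascamp--Lieb inequalities and an application}, arXiv:1904.06450.

\bibitem{OR} I. Oliveira and J. Ramos, {\em An elementary proof of sharp $\ell^2$ decoupling for the paraboloid in $\R^3$}, arXiv:2612.38022.

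\bibitem{PPW} S. T. Parsell, S. M. Prendiville and T. D. Wooley, {\em Near-optimal mean value estimates for multidimensional Weyl sums}, Geom. Funct. Anal. 23 (2013), 1962--2024.

\bibitem{Woo} T. D. Wooley, {\em Nested efficient congruencing and relatives of Vinogradov's mean value theorem}, Proc. Lond. Math. Soc. 118 (2019), 942--1016.

\end{thebibliography}

\end{document}
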